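\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{setting*}{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\cube}{\{-1,1\}^n}
\newcommand*{\calH}{\mathcal{H}}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calD}{\mathcal{D}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title[Semi-log-concave measures on the discrete cube]
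{Gaussian concentration for semi-log-concave measures on the discrete cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure on $\cube$ whose density has a multilinear
extension $f$ with $\nabla^2\log f\preceq\beta I$. Eldan and Shamir proposed
this condition as a discrete substitute for log-concavity and showed that it
bounds the variance of Lipschitz functions by $O(n^{2-c(\beta)})$. We obtain the
optimal order $O(n)$, with Gaussian tails, for every $\beta$ and with no further
assumption on $\mu$. This follows from a restricted log-Sobolev inequality with
a constant depending only on $\beta$. The same inequality yields a
dimension-free Poincar\'e inequality and a transportation inequality of Marton
type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Goal and motivation}

If a probability measure on $\RR^n$ has density $e^V$ with respect to the
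standard Gaussian measure and $\nabla^2V\preceq(1-\delta)I$, then it concentrates
as well as the Gaussian measure does, up to a factor depending only on
$\delta>0$. A one-sided bound on a single Hessian gives the Poincar\'e
inequality, the log-Sobolev inequality and Gaussian tails for Lipschitz
functions (see \cite{ledoux}).

Eldan and Shamir \cite{ES} set out to find a criterion of this kind on the
discrete cube. Every function on $\cube$ is the restriction of a concave
function, so one first has to decide how the density is extended to the solid
cube. They proposed the multilinear extension, and proved that a one-sided bound
on the Hessian of its logarithm improves the trivial estimate $n^2$ for the
variance of Lipschitz functions by a small power of $n$. For the uniform measure
the variance is at most $n$. They stated no conjecture, but their work leaves
open the problem that motivated it: \emph{does the Hessian bound give
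concentration of the same order as for the uniform measure?}

We show that it does. The proof uses a restricted log-Sobolev inequality, as in
the treatment of mixtures by Adamczak,
Kutek, and Strzelecki \cite{AKS}, although the measures considered here are not
given to us as mixtures.

The rest of this section contains the setting, a review of earlier work, and a
summary of the results. Precise statements are in Section~\ref{sec:results}, and
they are proved in Sections~\ref{sec:main-proof} and~\ref{sec:consequences}.
The appendices contain examples, and counterexamples to two natural
strengthenings.

\subsection{Semi-log-concave measures}

For a probability measure $\mu$ on $\cube$ let
\[
f_\mu(m)\coloneqq\sum_{x\in\cube}\mu(x)\prod_{i=1}^n(1+m_ix_i),
\qquad m\in[-1,1]^n .
\]
This is the multilinear extension of the density of $\mu$ with respect to the
uniform measure. It is positive on $(-1,1)^n$.

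\begin{setting*}
Throughout, $\beta\geq0$ and $\mu$ is a probability measure on $\cube$ such that
\begin{equation}\label{eq:slc}
\nabla^2\log f_\mu(m)\preceq\beta I\qquad\text{for all } m\in(-1,1)^n .
\end{equation}
We then call $\mu$ \emph{multilinearly $\beta$-semi-log-concave}. The measure
$\mu$ need not have full support.
\end{setting*}

All product measures satisfy \eqref{eq:slc} with $\beta=0$. Other examples come
from log-concave generating polynomials, from mixtures, and from zero-free
regions (Appendix~\ref{sec:examples}).

\subsection{State of the art}

Call $\varphi\colon\cube\to\RR$ \emph{$1$-Lipschitz} if
$\abs{\varphi(x)-\varphi(y)}\leq\sum_i\abs{x_i-y_i}$. Eldan and Shamir
\cite[Theorem~2 and Fact~3]{ES} proved that under \eqref{eq:slc} every such
function satisfies
\begin{equation}\label{eq:ES}
\Var_\mu(\varphi)\leq C(\beta+3)\,n^{2-c/(\beta+3)},
\end{equation}
where $C,c>0$ are universal. We know of no later improvement of \eqref{eq:ES}
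under \eqref{eq:slc} alone.

Two conditions appear in \cite{ES}. One is \eqref{eq:slc}, which is the
definition given in the abstract of that paper. The other, which it implies,
only asks that the exponential tilts of $\mu$ have uniformly bounded covariance
matrices, and it is enough for \eqref{eq:ES}. We use the full strength of
\eqref{eq:slc} and claim nothing under the second condition.

Gaussian concentration on the cube is known under several other hypotheses.
Pemantle and Peres \cite{PP} proved it for strong Rayleigh measures, and Garbe
and Vondr\'ak \cite{GV} under negative regression. For homogeneous measures with
a log-concave generating polynomial it follows from the modified log-Sobolev
inequality of Cryan, Guo, and Mousa \cite{CGM}, which strengthens the spectral
gap estimate of \cite{ALOV}. See \cite{CW} for recent work on ultra-log-concave
distributions.

A related line of research starts from spectral independence \cite{ALO}, which
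compares the covariance matrix with its diagonal. It gives optimal entropy
inequalities for spin systems with bounded degrees and bounded marginals
\cite{CLV}. When it holds under all external fields, it gives entropy
inequalities with no further assumptions, but with a loss of a power of $n$
\cite{EI1}. For particular models the loss has been removed by means of
restricted inequalities \cite{EI2} and localization schemes \cite{CE}. These
results do not cover \eqref{eq:slc}: even for $\beta=0$, that condition implies
neither spectral independence nor a dimension-free spectral gap for the Glauber
dynamics (Proposition~\ref{prop:no-SI}).

\subsection{Overview of new results}

The first result answers the question above. See Corollaries~\ref{cor:poincare}
and~\ref{cor:concentration} for explicit constants.

\begin{maintheorem}[Gaussian concentration]\label{thm:A}
If $\mu$ satisfies \eqref{eq:slc}, then for every $1$-Lipschitz function
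$\varphi$ and every $t\geq0$,
\[
\Var_\mu(\varphi)\leq C(\beta)\,n,\qquad
\mu\bigl(\abs{\varphi-\EE_\mu\varphi}\geq t\bigr)
\leq2\exp\Bigl(-\frac{t^2}{C(\beta)\,n}\Bigr).
\]
\end{maintheorem}

The uniform measure shows that the dependence on $n$ is optimal.
Theorem~\ref{thm:A} is a consequence of the following functional inequalities,
stated precisely in Theorem~\ref{thm:main} and Corollary~\ref{cor:poincare}.

\begin{maintheorem}[dimension-free functional inequalities]\label{thm:B}
If $\mu$ satisfies \eqref{eq:slc}, then it satisfies the Poincar\'e inequality
for the discrete gradient, as well as a modified log-Sobolev inequality
restricted to functions with small increments. All constants depend only on
$\beta$.
\end{maintheorem}

We also obtain:
\begin{itemize}
\item inequalities of Bernstein and McDiarmid type, and a transportation
inequality (Corollary~\ref{cor:concentration});
\item dimension-free Gaussian concentration for convex functions when the
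conditional marginals of $\mu$ are bounded away from $0$ and $1$
(Corollary~\ref{cor:convex}).
\end{itemize}

Let us describe the proof and its relation to earlier work. The entropy with respect to a mixture
is the average entropy of the components plus a term carried by the mixing
variable. In \cite{AKS}, which builds on \cite{CCN}, the second term is estimated
by the Donsker--Varadhan formula. The estimate is arranged so that it works
inside a restricted class of functions, with no detour through a defective
inequality. We also work inside a restricted class, and treat all tilts of $\mu$ at once. Each tilt is a
mixture of two others: a heavy one in which the field on one coordinate is
slightly stronger, and a light one in which that field is reversed.

Iterating such splittings is a localization scheme in the sense of \cite{CE}.
If the field is exactly reversed, one gets the jump process used in \cite{EG}.
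Our estimate of the mixing term (Lemma~\ref{lem:DV}) is the tangent-plane
argument behind entropic independence \cite{EI1}.

Two further ingredients remove the loss of a power of $n$. First, a strong field
is replaced by an opposite but \emph{weaker} one, which leaves enough slack to
absorb the term coming from $\beta$. Second, we replace the iteration by a
maximum principle. At a point where the inequality is about to fail, each
coordinate can be handled separately. For the coordinates at which the splitting
is too expensive, the restriction on the increments gives the required bound
directly.

\section{Results}\label{sec:results}

\subsection{Basic definitions}

We write $x^i$ for the point $x\in\cube$ with its $i$-th coordinate reversed, and
\[
\Delta_i\varphi(x)\coloneqq\varphi(x^i)-\varphi(x),\qquad
\abs{\nabla\varphi}^2\coloneqq\sum_{i=1}^n(\Delta_i\varphi)^2 .
\]
For $F>0$ let $\Ent_\mu(F)\coloneqq\EE_\mu(F\log F)-\EE_\mu F\log\EE_\mu F$. The
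relative entropy of $\nu$ with respect to $\mu$ is denoted by $H(\nu\,|\,\mu)$.
We use the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
H(\nu\,|\,\mu)\geq\EE_\nu G-\log\EE_\mu e^G ,
\end{equation}
valid for every function $G$, and the notation
$\Psi(a,b)\coloneqq a\log(a/b)-a+b$ for $a,b>0$.

The following constants depend only on $\beta$:
\begin{equation}\label{eq:constants}
\begin{gathered}
B\coloneqq4+2\beta,\qquad K\coloneqq3B,\qquad N\coloneqq5K,\\
z_0\coloneqq\tfrac1{10}K^{-N},\qquad \Lambda\coloneqq2(2z_0)^{1-N}.
\end{gathered}
\end{equation}
Thus $\Lambda\leq\exp\bigl(C(1+\beta)^2\log(2+\beta)\bigr)$ for a universal
constant $C$. Since $N\geq60$, we have $z_0\leq1/(10K^3)<1/(256B)$ and
$\Lambda\geq2(2z_0)^{-3}$. Hence
\begin{equation}\label{eq:constants-ineq}
Kz_0\leq\tfrac1{10},\qquad \Lambda>64B/z_0^2 .
\end{equation}

\subsection{Restricted log-Sobolev and Poincar\'e inequalities}

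\begin{theorem}[main result]\label{thm:main}
Let $\mu$ satisfy \eqref{eq:slc}. If $\varphi\colon\cube\to\RR$ is such that
$\abs{\Delta_i\varphi(x)}\leq1/\Lambda$ for all $i$ and $x$, then
\begin{equation}\label{eq:main}
\Ent_\mu(e^\varphi)\leq\Lambda\,\EE_\mu\bigl(\abs{\nabla\varphi}^2e^\varphi\bigr).
\end{equation}
\end{theorem}

Inequalities of this form, restricted to functions with small derivatives, go
back to Bobkov and Ledoux \cite{BL}. The restriction disappears on
linearization.

\begin{corollary}\label{cor:poincare}
If $\mu$ satisfies \eqref{eq:slc}, then for every $\varphi\colon\cube\to\RR$,
\[
\Var_\mu(\varphi)\leq2\Lambda\,\EE_\mu\abs{\nabla\varphi}^2 .
\]
In particular, $\Var_\mu(\varphi)\leq8\Lambda n$ if $\varphi$ is $1$-Lipschitz.
\end{corollary}

\begin{remark}
Unlike in the Gaussian setting, $\beta$ need not be small. The constant in
Corollary~\ref{cor:poincare} must, however, grow at least exponentially in
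$\beta$ (Proposition~\ref{prop:exponential}). We do not know whether $\Lambda$
can be replaced by $e^{C(1+\beta)}$.
\end{remark}

\subsection{Concentration and transportation inequalities}

\begin{corollary}\label{cor:concentration}
Let $\mu$ satisfy \eqref{eq:slc}, let $\varphi\colon\cube\to\RR$, and let
$t\geq0$.
\begin{enumerate}[label=(\roman*)]
\item If $\abs{\nabla\varphi}^2\leq v$ and $\max_i\abs{\Delta_i\varphi}\leq L$
everywhere, then
\[
\mu(\varphi-\EE_\mu\varphi\geq t)
\leq\exp\Bigl(-\min\Bigl\{\frac{t^2}{4\Lambda v},\frac{t}{2\Lambda L}\Bigr\}\Bigr).
\]
\item If $\abs{\Delta_i\varphi}\leq c_i$ everywhere for $i=1,\dots,n$, then
\[
\mu(\varphi-\EE_\mu\varphi\geq t)
\leq\exp\Bigl(-\frac{t^2}{8\Lambda\sum_ic_i^2}\Bigr).
\]
\item For every probability measure $\nu$ on $\cube$ there is a coupling $(X,Y)$
of $\mu$ and $\nu$ such that
\[
\sum_{i=1}^n\PP(X_i\neq Y_i)^2\leq8\Lambda\,H(\nu\,|\,\mu).
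\]
\end{enumerate}
\end{corollary}

Corollary~\ref{cor:poincare} and part (ii), applied to $\pm\varphi$ with $c_i=2$,
give Theorem~\ref{thm:A} with $C(\beta)=32\Lambda$. For product measures, (iii)
holds with a universal constant by the work of Marton \cite{marton}.

\subsection{Convex functions}

The last result needs an additional hypothesis. We do not know whether it can be
dropped.

\begin{corollary}\label{cor:convex}
Let $\mu$ satisfy \eqref{eq:slc}, and suppose that $\mu(x^i)\leq\kappa\mu(x)$ for
some $\kappa\geq1$ and all $i$ and $x$. If $\varphi\colon\RR^n\to\RR$ is convex
and has Lipschitz constant at most $1$ in the Euclidean norm, then
\[
\mu\bigl(\abs{\varphi-\EE_\mu\varphi}\geq t\bigr)
\leq2\exp\Bigl(-\frac{t^2}{64\kappa\Lambda}\Bigr),\qquad t\geq0 .
\]
\end{corollary}

\section{Proof of the restricted log-Sobolev inequality}\label{sec:main-proof}

\subsection{Preliminaries: tilts of the measure}

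We may assume that $\mu$ has full support. Indeed, for $\rho\in(0,1)$ the
probability measure $\mu^\rho(x)\coloneqq2^{-n}f_\mu(\rho x)$ is strictly
positive and $f_{\mu^\rho}(m)=f_\mu(\rho m)$. So $\mu^\rho$ satisfies
\eqref{eq:slc}, and \eqref{eq:main} passes to the limit as $\rho\to1$.

For $p\in[0,1]^n$ put $p_j(1)\coloneqq p_j$, $p_j(-1)\coloneqq1-p_j$ and
$w_p(x)\coloneqq\prod_jp_j(x_j)$. Given $\varphi$, define
\[
Z(p)\coloneqq\sum_x\mu(x)w_p(x),\qquad
Z_\varphi(p)\coloneqq\sum_xe^{\varphi(x)}\mu(x)w_p(x),
\]
and the probability measures
\[
\mu_p\coloneqq\frac{w_p\,\mu}{Z(p)},\qquad
\nu_p\coloneqq\frac{e^\varphi w_p\,\mu}{Z_\varphi(p)} .
\]
The functions $Z$ and $Z_\varphi$ are affine in each variable and positive on the
closed cube. Since $Z(p)=2^{-n}f_\mu(2p_1-1,\dots,2p_n-1)$, condition
\eqref{eq:slc} gives $\nabla^2\log Z\preceq4\beta I$ on $[0,1]^n$. Therefore
\begin{equation}\label{eq:tangent}
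\log\frac{Z(p+t)}{Z(p)}\leq\langle t,\nabla\log Z(p)\rangle+2\beta\abs{t}^2
\qquad\text{if } p,\ p+t\in[0,1]^n .
\end{equation}
We shall bound the function
\begin{equation}\label{eq:H}
\calH(p)\coloneqq\sum_x\varphi(x)e^{\varphi(x)}\mu(x)w_p(x)
-Z_\varphi(p)\log\frac{Z_\varphi(p)}{Z(p)} .
\end{equation}
Note that
$\calH(p)=Z(p)\Ent_{\mu_p}(e^\varphi)=Z_\varphi(p)H(\nu_p\,|\,\mu_p)$.

Let $I(p)\coloneqq\{i:0<p_i<1\}$. For $i\in I(p)$ set $\sigma_i\coloneqq1$ if
$p_i\leq1/2$ and $\sigma_i\coloneqq-1$ otherwise, so that $\sigma_i$ is the value
disfavoured by the tilt. Put
\[
z_i\coloneqq p_i(\sigma_i)\in(0,\tfrac12],\qquad
q_i\coloneqq\mu_p(x_i=\sigma_i),\qquad
r_i\coloneqq\nu_p(x_i=\sigma_i).
\]
The simultaneous reflection $x_i\mapsto-x_i$, $p_i\mapsto1-p_i$ preserves the
whole setting. When $p$ is fixed, we may therefore assume that $p_i=z_i$ and
$\sigma_i=1$ for all $i\in I(p)$. In that case
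\begin{equation}\label{eq:log-derivatives}
\partial_i\log Z(p)=\frac{q_i-z_i}{z_i(1-z_i)},\qquad
\partial_i\log Z_\varphi(p)=\frac{r_i-z_i}{z_i(1-z_i)} .
\end{equation}

For $\delta>0$ and a function $U$ on $[0,1]^n$ define
\[
\calD_i^\delta U(p)\coloneqq U(p+\delta e_i)-U(p)-\delta\,\partial_i^-U(p),
\]
where $\partial_i^-$ is the left derivative in the $i$-th variable. This operator
annihilates functions which are affine in $p_i$. It is connected with mixtures as
follows. For small $\tau>0$ the measure $\mu_p$ is a mixture of
$\mu_{p-\tau e_i}$ and $\mu_{p+\delta e_i}$. To first order in $\tau$, the part of
$\calH(p)$ carried by the mixing variable is
$-(\tau/\delta)\calD_i^\delta\calH(p)$.

\subsection{Lemmas}

For $z\in(0,\frac12]$ and $q,r\in[0,1]$ let
\begin{multline*}
h(z,q,r)\coloneqq\sup_{-z<t<1-z}\Bigl\{r\log\Bigl(1+\frac tz\Bigr)
+(1-r)\log\Bigl(1-\frac t{1-z}\Bigr)\\
-t\,\frac{q-z}{z(1-z)}-2\beta t^2\Bigr\}.
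\end{multline*}
The next lemma is the only place where \eqref{eq:slc} is used.

\begin{lemma}\label{lem:DV}
For every $p\in[0,1]^n$ we have
$\calH(p)\geq Z_\varphi(p)\sum_{i\in I(p)}h(z_i,q_i,r_i)$.
\end{lemma}

\begin{proof}
Assume that $p_i=z_i$ for $i\in I(p)$. Take $t\in\RR^n$ supported on $I(p)$ with
$-z_i<t_i<1-z_i$, and let
\[
G(x)\coloneqq\sum_{i\in I(p)}\log\Bigl(1+\frac{t_ix_i}{p_i(x_i)}\Bigr).
\]
Then $w_{p+t}=e^Gw_p$, so $\EE_{\mu_p}e^G=Z(p+t)/Z(p)$. By \eqref{eq:DV} and
\eqref{eq:tangent},
\[
H(\nu_p\,|\,\mu_p)\geq\EE_{\nu_p}G-\langle t,\nabla\log Z(p)\rangle-2\beta\abs t^2 .
\]
By \eqref{eq:log-derivatives}, the right-hand side is the sum over $i\in I(p)$ of
the expressions maximized in the definition of $h(z_i,q_i,r_i)$. Take the
supremum over $t$.
\end{proof}

Next we compute the mixing term. The $i$-th coordinate of $p$ is moved from $z$
to $1-y$.

\begin{lemma}\label{lem:mixing}
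Let $p_i=z\in(0,\frac12]$ and $y\in(0,1-z)$. Put $\delta\coloneqq1-y-z$ and
$\eta\coloneqq zy/\delta$. Then
\[
\calD_i^\delta\calH(p)=-Z_\varphi(p)\,\frac{\delta}{z(1-z)}\,
\Psi(r_i+\eta,\,q_i+\eta).
\]
\end{lemma}

\begin{proof}
Let $a\coloneqq\partial_i\log Z_\varphi(p)$ and $b\coloneqq\partial_i\log Z(p)$.
Passing from $p$ to $p+\delta e_i$ multiplies $Z_\varphi$ by $1+\delta a$ and $Z$
by $1+\delta b$. The first term in \eqref{eq:H} is affine in $p_i$, and
\[
\partial_i\Bigl(Z_\varphi\log\frac{Z_\varphi}Z\Bigr)
=Z_\varphi\Bigl(a\log\frac{Z_\varphi}Z+a-b\Bigr).
\]
Hence
\[
-\frac{\calD_i^\delta\calH(p)}{Z_\varphi(p)}
=(1+\delta a)\log\frac{1+\delta a}{1+\delta b}-\delta(a-b)
=\Psi(1+\delta a,1+\delta b).
\]
By \eqref{eq:log-derivatives},
\[
1+\delta b=\frac{\delta q_i+zy}{z(1-z)}=\frac{\delta(q_i+\eta)}{z(1-z)},
\]
and the same holds for $1+\delta a$ with $r_i$ in place of $q_i$. It remains to
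note that $\Psi$ is homogeneous of degree one.
\end{proof}

We now compare the quantities in the last two lemmas. Define
\[
\theta(z)\coloneqq\max\bigl\{1,\sqrt{z_0/z}\bigr\},\qquad
\eta_0(z)\coloneqq Kz^2\theta(z).
\]

\begin{lemma}\label{lem:dichotomy}
Let $z\in(0,\frac12]$, $q,r\in[0,1]$ and $h=h(z,q,r)$.
\begin{enumerate}[label=(\alph*)]
\item If $\abs{r-q}\leq q/2+z_0z$, then for every $\eta>0$,
\[
\Psi(r+\eta,q+\eta)\leq\max\{1,\eta_0(z)/\eta\}\,h .
\]
\item If $\abs{r-q}>q/2+z_0z$, then $h\geq z_0^2(r+z)/(16B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:h-lower}
h\geq r\log(1+s)-qs-Bz^2s^2
\quad\text{if } s>-1,\ \ \abs{zs}\leq\tfrac14,\ \ s(r-q)\geq0 .
\end{equation}
Take $t=zs$ in the definition of $h$ and put $u\coloneqq zs/(1-z)$. The
expression being maximized equals
\[
r\log(1+s)-qs+(1-r)\bigl(\log(1-u)+u\bigr)+(r-q)u-2\beta z^2s^2 .
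\]
Here $(r-q)u\geq0$. Also $\abs u\leq2\abs{zs}\leq\frac12$, so
$\log(1-u)+u\geq-u^2\geq-4z^2s^2$. This proves \eqref{eq:h-lower}.

(a) Write $\theta=\theta(z)$ and $\eta_0=\eta_0(z)$. Suppose first that
$\eta\geq\eta_0$, and let $s\coloneqq(r-q)/(q+\eta)>-1$. Since
$z_0z/\eta\leq z_0/(Kz\theta)\leq\theta/K$, we have
\[
\abs s\leq\frac{q/2+z_0z}{q+\eta}
\leq\max\Bigl\{\frac12,\frac{z_0z}{\eta}\Bigr\}\leq\frac\theta2 .
\]
As $z\theta=\max\{z,\sqrt{z_0z}\}\leq\frac12$, the estimate \eqref{eq:h-lower}
applies to $s$. Moreover,
\[
s-\log(1+s)=\int_0^s\frac{u\,du}{1+u}\geq\frac{s^2}{2\max\{1,1+s\}}
\geq\frac{s^2}{3\theta},
\]
so $\eta\bigl(s-\log(1+s)\bigr)\geq Kz^2s^2/3=Bz^2s^2$. Therefore
\[
\Psi(r+\eta,q+\eta)=r\log(1+s)-qs-\eta\bigl(s-\log(1+s)\bigr)\leq h .
\]
For $\eta<\eta_0$ use the formula
\[
\Psi(r+\eta,q+\eta)=\int_q^r\frac{r-u}{u+\eta}\,du
\]
and the bound $1/(u+\eta)\leq(\eta_0/\eta)/(u+\eta_0)$ for $u\geq0$. They give
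\[
\Psi(r+\eta,q+\eta)\leq\frac{\eta_0}\eta\Psi(r+\eta_0,q+\eta_0)
\leq\frac{\eta_0}\eta\,h .
\]

(b) Let $d\coloneqq\abs{r-q}$. Then $r\leq q+d\leq3d$ and $z\leq d/z_0$, so
$d\geq z_0(r+z)/2$. Apply \eqref{eq:h-lower} with $\abs s=z_0/(4B)$, where $s$
has the sign of $r-q$. Since $\log(1+s)\geq s-s^2$ for $\abs s\leq\frac12$, we get
\[
h\geq\abs sd-(r+Bz^2)s^2\geq(r+z)\Bigl(\frac{z_0\abs s}2-Bs^2\Bigr)
=\frac{z_0^2(r+z)}{16B}.\qedhere
\]
\end{proof}

The right-hand side of \eqref{eq:main} will be extended to all tilts by means of
the weight
\[
\phi(z)\coloneqq
\begin{cases}
z\bigl(1+\sqrt{z/z_0}\bigr)&\text{if }0\leq z\leq z_0,\\
2z_0(z/z_0)^N&\text{if }z_0\leq z\leq\frac12 .
\end{cases}
\]
It is continuous and increasing, and so is $\phi(z)/z$. In particular,
\begin{equation}\label{eq:phi-bounds}
z\leq\phi(z)\leq\Lambda z,\qquad\phi(\tfrac12)=\Lambda/2 .
\end{equation}
We denote its left derivative by $\phi'_-$.

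\begin{lemma}\label{lem:weight}
For every $z\in(0,\frac12]$ there is $y\in(0,\frac14]$ such that, with
\[
\delta\coloneqq1-y-z,\qquad\eta\coloneqq\frac{zy}\delta,\qquad
\gamma\coloneqq\frac{\delta}{z(1-z)}\max\Bigl\{1,\frac{\eta_0(z)}\eta\Bigr\},
\]
we have
\begin{equation}\label{eq:weight}
\phi(z)+\delta\phi'_-(z)-\phi(y)>\gamma\phi(z).
\end{equation}
\end{lemma}

\begin{proof}
If $z>z_0$, take $y\coloneqq z/2$. Then $\eta\geq z^2/2$ and $\eta_0(z)=Kz^2$, so
$\gamma\leq4K\delta/z$. The left-hand side of \eqref{eq:weight} is at least
$\delta\phi'_-(z)=N\delta\phi(z)/z$, and $N>4K$.

If $z\leq z_0$, take $y\coloneqq K\sqrt{z_0z}$. By \eqref{eq:constants-ineq} we
have $y\leq Kz_0\leq\frac1{10}$ and $\delta\geq\frac12$. Since
$\eta\geq zy=\eta_0(z)$,
\[
\gamma=\frac\delta z+\frac\delta{1-z}\leq\frac\delta z+1 .
\]
Thus it suffices to show that $\delta\bigl(\phi'_-(z)-\phi(z)/z\bigr)>\phi(y)$.
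On the one hand,
\[
\delta\Bigl(\phi'_-(z)-\frac{\phi(z)}z\Bigr)=\frac\delta2\sqrt{z/z_0}
\geq\frac14\sqrt{z/z_0}.
\]
On the other hand,
\[
\phi(y)\leq\frac{\phi(Kz_0)}{Kz_0}\,y=2K^{N-1}y
=2K^Nz_0\sqrt{z/z_0}=\frac15\sqrt{z/z_0}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\varepsilon\in(0,\Lambda^{-2}]$. Let
$\Phi(u)\coloneqq\phi(\min\{u,1-u\})$ for $u\in[0,1]$, and define
\begin{align*}
W_i(p)&\coloneqq\sum_x\bigl((\Delta_i\varphi(x))^2+\varepsilon\bigr)
e^{\varphi(x)}\mu(x)\prod_{j\neq i}p_j(x_j),\\
\calE(p)&\coloneqq\sum_{i=1}^n\Phi(p_i)W_i(p),\qquad
U_\varphi\coloneqq\calH-\calE .
\end{align*}
The function $W_i$ is strictly positive, does not depend on $p_i$, and is affine
in each of the other variables. Both $\calH$ and $\calE$ vanish at the vertices
of $[0,1]^n$. Our aim is to show that $U_\varphi<0$ at the centre of the cube.
The main step is a maximum principle.

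\begin{lemma}\label{lem:maximum}
Suppose that $\abs{\Delta_i\varphi}\leq1/\Lambda$ for all $i$ and that
$U_\varphi\leq0$ on $[0,1]^n$. Then $U_\varphi(p)<0$ for every $p$ which is not a
vertex.
\end{lemma}

\begin{proof}
Suppose that $U_\varphi(p)=0$ and $I(p)\neq\emptyset$. We claim that
\begin{equation}\label{eq:claim}
Z_\varphi(p)\,h(z_i,q_i,r_i)>\Phi(p_i)W_i(p)\qquad\text{for every } i\in I(p).
\end{equation}
Since $\Phi(p_i)=0$ for $i\notin I(p)$, summing \eqref{eq:claim} and applying
Lemma~\ref{lem:DV} gives $\calH(p)>\calE(p)$, a contradiction. To prove the
claim, fix $i\in I(p)$, assume that $p_i=z_i$, and drop the index from $z_i$,
$q_i$ and $r_i$.

\textsc{Case 1:} $\abs{r-q}>q/2+z_0z$. We use the bound on the increments.
As $(\Delta_i\varphi)^2+\varepsilon\leq2\Lambda^{-2}$,
\[
W_i(p)=Z_\varphi(p)\,\EE_{\nu_p}\frac{(\Delta_i\varphi)^2+\varepsilon}{p_i(x_i)}
\leq\frac{2Z_\varphi(p)}{\Lambda^2}\Bigl(\frac rz+\frac{1-r}{1-z}\Bigr)
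\leq\frac{4Z_\varphi(p)}{\Lambda^2}\cdot\frac{r+z}z .
\]
By \eqref{eq:phi-bounds}, \eqref{eq:constants-ineq} and
Lemma~\ref{lem:dichotomy}(b),
\[
\Phi(p_i)W_i(p)\leq\frac4\Lambda Z_\varphi(p)(r+z)
<\frac{z_0^2}{16B}Z_\varphi(p)(r+z)\leq Z_\varphi(p)\,h(z,q,r).
\]

\textsc{Case 2:} $\abs{r-q}\leq q/2+z_0z$. We use the fact that $U_\varphi$ has a
global maximum at $p$. Take $y,\delta,\eta,\gamma$ from Lemma~\ref{lem:weight}.
Since $U_\varphi(p+\delta e_i)\leq U_\varphi(p)$ and
$\partial_i^-U_\varphi(p)\geq0$, we have $\calD_i^\delta U_\varphi(p)\leq0$.
Lemmas~\ref{lem:mixing} and~\ref{lem:dichotomy}(a) give
\[
\calD_i^\delta\calH(p)\geq-\gamma Z_\varphi(p)\,h(z,q,r).
\]
The summands of $\calE$ with index $j\neq i$ are affine in $p_i$, and
$\Phi(z+\delta)=\Phi(1-y)=\phi(y)$. So, by \eqref{eq:weight},
\[
\calD_i^\delta\calE(p)=\bigl(\phi(y)-\phi(z)-\delta\phi'_-(z)\bigr)W_i(p)
<-\gamma\phi(z)W_i(p).
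\]
Together these estimates yield
\[
0\geq\calD_i^\delta U_\varphi(p)
>\gamma\bigl(\phi(z)W_i(p)-Z_\varphi(p)\,h(z,q,r)\bigr),
\]
which is \eqref{eq:claim}.
\end{proof}

Near the vertices the inequality can be checked directly. Let
$\zeta(p)\coloneqq\sum_j\min\{p_j,1-p_j\}$ be the $\ell_1$-distance from $p$ to
the nearest vertex.

\begin{lemma}\label{lem:vertices}
Suppose that $\abs{\Delta_i\varphi}\leq1$ for all $i$. There is
$\zeta_0\in(0,\frac12)$, depending on $n$, $\mu$, $\varphi$ and $\varepsilon$,
such that $U_{s\varphi}(p)<0$ whenever $s\in[0,1]$ and $0<\zeta(p)\leq\zeta_0$.
\end{lemma}

\begin{proof}
Write $\psi\coloneqq s\varphi$ and $\zeta\coloneqq\zeta(p)<\frac12$. In this
proof $\calH$, $W_i$ and $\calE$ refer to $\psi$. Let $\xi\in\cube$ correspond to
the nearest vertex, so that $u_j\coloneqq1-p_j(\xi_j)$ satisfy
$\sum_ju_j=\zeta$. Since $\Ent(F)=\min_{c>0}\EE\Psi(F,c)$,
\[
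\calH(p)\leq\sum_x\mu(x)w_p(x)\,\Psi\bigl(e^{\psi(x)},e^{\psi(\xi)}\bigr).
\]
The term $x=\xi$ vanishes. If $x$ differs from $\xi$ in at least two coordinates,
then $w_p(x)\leq\zeta^2$. For $x=\xi^i$ put $d_i\coloneqq\Delta_i\psi(\xi^i)$.
As $\abs{d_i}\leq1$,
\[
\Psi\bigl(e^{\psi(\xi^i)},e^{\psi(\xi)}\bigr)
=e^{\psi(\xi^i)}(e^{d_i}-1-d_i)\leq e^{\psi(\xi^i)}d_i^2 .
\]
Hence, with $C_1$ independent of $s$ and $p$,
\[
\calH(p)\leq\sum_i\mu(\xi^i)w_p(\xi^i)e^{\psi(\xi^i)}d_i^2+C_1\zeta^2 .
\]
Keeping only the term $x=\xi^i$ in $W_i$, and using $\Phi(p_i)\geq u_i$, we get
\[
\calE(p)\geq\sum_i\mu(\xi^i)w_p(\xi^i)e^{\psi(\xi^i)}(d_i^2+\varepsilon).
\]
Finally, $w_p(\xi^i)\geq2^{1-n}u_i$ and $\mu$ has full support. Therefore
$U_\psi(p)\leq C_1\zeta^2-c_1\varepsilon\zeta$, where $c_1>0$ is independent of
$s$ and $p$. This is negative for small $\zeta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
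Let $\abs{\Delta_i\varphi}\leq1/\Lambda$ for all $i$, and take $\zeta_0$ from
Lemma~\ref{lem:vertices}. The function
\[
g(s)\coloneqq\max\bigl\{U_{s\varphi}(p):p\in[0,1]^n,\ \zeta(p)\geq\zeta_0\bigr\},
\qquad s\in[0,1],
\]
is continuous. For the zero function $\calH$ vanishes identically, while $\calE$
is positive outside the vertices. Thus $g(0)<0$.

Suppose that $g(s)=0$ for some $s$. By Lemma~\ref{lem:vertices},
$U_{s\varphi}\leq0$ on the whole cube, and $U_{s\varphi}$ vanishes at a point
which is not a vertex. This contradicts Lemma~\ref{lem:maximum} applied to
$s\varphi$. Hence $g(1)<0$.

In particular, $\calH<\calE$ at $p=(\frac12,\dots,\frac12)$. There
$w_p\equiv2^{-n}$ and $\Phi(p_i)=\Lambda/2$, so
\[
2^{-n}\Ent_\mu(e^\varphi)
<2^{-n}\Lambda\,\EE_\mu\bigl((\abs{\nabla\varphi}^2+n\varepsilon)e^\varphi\bigr).
\]
Letting $\varepsilon\to0$ gives \eqref{eq:main}.
\end{proof}

\section{Proofs of the concentration and transportation inequalities}
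\label{sec:consequences}

\subsection{Preliminaries: the Herbst argument}

Suppose that $\Ent_\mu(e^{s\varphi})\leq as^2\EE_\mu e^{s\varphi}$ for
$0<s\leq s_0$. The derivative of $s^{-1}\log\EE_\mu e^{s\varphi}$ equals
$\Ent_\mu(e^{s\varphi})/(s^2\EE_\mu e^{s\varphi})$, so integration gives
\begin{equation}\label{eq:herbst}
\log\EE_\mu e^{s(\varphi-\EE_\mu\varphi)}\leq as^2,\qquad0\leq s\leq s_0
\end{equation}
(see \cite[Chapter~5]{ledoux}).

\subsection{Proofs of Corollaries~\ref{cor:poincare}
and~\ref{cor:concentration}}

\begin{proof}[Proof of Corollary~\ref{cor:poincare}]
Apply \eqref{eq:main} to $s\varphi$ with small $s>0$, and use the expansion
$\Ent_\mu(e^{s\varphi})=\frac12s^2\Var_\mu(\varphi)+o(s^2)$. If $\varphi$ is
$1$-Lipschitz, then $\abs{\nabla\varphi}^2\leq4n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:concentration}]
(i) By Theorem~\ref{thm:main}, the bound \eqref{eq:herbst} holds with
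$a=\Lambda v$ and $s_0=1/(\Lambda L)$. Apply Markov's inequality with
$s=\min\{t/(2\Lambda v),s_0\}$.

(ii) Fix $s>0$ and let $J\coloneqq\{i:sc_i>1/\Lambda\}$. Let $\varphi_1(x)$ be
the value of $\varphi$ at the point obtained from $x$ by setting the coordinates
in $J$ equal to $1$. Then
\[
\abs{\varphi-\varphi_1}\leq\sum_{i\in J}c_i\leq\Lambda s\sum_{i\in J}c_i^2 .
\]
Theorem~\ref{thm:main} gives \eqref{eq:herbst} for $\varphi_1$ with $s_0=s$ and
$a=\Lambda\sum_{i\notin J}c_i^2$. Consequently,
\begin{equation}\label{eq:laplace}
\log\EE_\mu e^{s(\varphi-\EE_\mu\varphi)}\leq2\Lambda s^2\sum_{i=1}^nc_i^2
\qquad\text{for all } s>0,
\end{equation}
and Markov's inequality gives the assertion.

(iii) We follow the duality argument of \cite{BG}. Assume that
$H\coloneqq H(\nu\,|\,\mu)$ is finite, and let $c\in[0,\infty)^n$ satisfy
$\sum_ic_i^2\leq1$. If $\abs{\Delta_i\varphi}\leq c_i$ for all $i$, then by
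\eqref{eq:DV} and \eqref{eq:laplace},
\[
\EE_\nu\varphi-\EE_\mu\varphi\leq\inf_{s>0}(H/s+2\Lambda s)=\sqrt{8\Lambda H}.
\]
By the Kantorovich--Rubinstein theorem, some coupling of $\mu$ and $\nu$
satisfies $\sum_ic_i\PP(X_i\neq Y_i)\leq\sqrt{8\Lambda H}$. The left-hand side is
bilinear in $c$ and in the coupling, and both range over compact convex sets. By
the minimax theorem, one coupling works for all $c$. Taking the supremum over $c$
finishes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:convex}}

Fix $s\neq0$ and put $\tau\coloneqq1/(2\Lambda\abs s)$. For $x\in\cube$ let
$v(x)$ be a subgradient of $\varphi$ at $x$, so that $\sum_iv_i(x)^2\leq1$. Let
$\bar v(x)$ be obtained by truncating each coordinate of $v(x)$ to
$[-\tau,\tau]$, and define
\[
\varphi_1(y)\coloneqq\max_{x\in\cube}
\bigl\{\varphi(x)+\langle\bar v(x),y-x\rangle\bigr\},\qquad y\in\cube .
\]
Since $\abs{v_i-\bar v_i}\leq v_i^2/(4\tau)$, convexity gives
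$0\leq\varphi_1-\varphi\leq1/(2\tau)$ on $\cube$. Using the point $x$ at which the
maximum is attained, we also see that
\[
\abs{\Delta_i\varphi_1}\leq2\tau,\qquad
\sum_{i=1}^n\bigl(\varphi_1(y)-\varphi_1(y^i)\bigr)_+^2\leq4 .
\]

Let $\abs u\leq\abs s$. Then $\abs{u\Delta_i\varphi_1}\leq1/\Lambda\leq1$. In the
terms with $\varphi_1(y^i)>\varphi_1(y)$ we change variables $y\mapsto y^i$, at
the cost of a factor $e\kappa$. This yields
\[
\EE_\mu\bigl(\abs{\nabla\varphi_1}^2e^{u\varphi_1}\bigr)
\leq4(1+e\kappa)\,\EE_\mu e^{u\varphi_1}.
\]
By Theorem~\ref{thm:main} and \eqref{eq:herbst}, applied to $\varphi_1$ if $s>0$
and to $-\varphi_1$ if $s<0$,
\[
\log\EE_\mu e^{s(\varphi-\EE_\mu\varphi)}
\leq4(1+e\kappa)\Lambda s^2+\frac{\abs s}{2\tau}\leq16\kappa\Lambda s^2 .
\]
This holds for all $s\neq0$, so Markov's inequality bounds both tails. \qed

\appendix

\section{Examples}\label{sec:examples}

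\subsection{Log-concave polynomials}

Let $S\subset\{1,\dots,n\}$ be a random set whose generating polynomial
$P(u)=\EE\prod_{i\in S}u_i$ is log-concave on $(0,\infty)^n$. A uniformly chosen
basis of a matroid is one example (see \cite{ALOV}). Put $X_i=1$ for $i\in S$,
and let the other coordinates be independent symmetric signs. The law $\mu$ of
$X$ has $f_\mu(m)=P(1+m_1,\dots,1+m_n)$, so \eqref{eq:slc} holds with $\beta=0$.

\subsection{Mixtures}

Let $\mu=\sum_k\alpha_k\mu_k$ be a finite mixture of measures satisfying
\eqref{eq:slc}. Suppose that
$\abs{\nabla\log f_{\mu_k}-\nabla\log f_{\mu_l}}\leq D$ on $(-1,1)^n$ for all
$k,l$. Choose $k$ with probability proportional to $\alpha_kf_{\mu_k}(m)$. Then
$\nabla^2\log f_\mu(m)$ is the mean of $\nabla^2\log f_{\mu_k}(m)$ plus the
covariance matrix of $\nabla\log f_{\mu_k}(m)$. Hence
\begin{equation}\label{eq:mixture}
\nabla^2\log f_\mu\preceq(\beta+D^2/4)I .
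\end{equation}

\subsection{Zero-free regions}

Suppose that the polynomial $f=f_\mu$ does not vanish when all its variables lie
in the complex $\delta$-neighbourhood of $[-1,1]$. We argue as in \cite{AASV}.
Since $f$ is affine in the $i$-th variable, $\abs{\partial_if/f}\leq1/\delta$
whenever that variable lies in $[-1,1]$ and the others lie in the neighbourhood.
Cauchy's estimate, applied in the directions $v\in[-1,1]^n$ with $v_i=0$, gives
$\sum_{j\neq i}\abs{\partial_i\partial_j\log f}\leq\delta^{-2}$ on $[-1,1]^n$.
Also $\partial_i^2\log f\leq0$. So \eqref{eq:slc} holds with $\beta=\delta^{-2}$,
and the hypothesis of Corollary~\ref{cor:convex} holds with $\kappa=1+2/\delta$.

\section{Counterexamples}

Below, $\Gamma$ is a standard Gaussian random variable.

\begin{proposition}\label{prop:exponential}
Let $\beta>1$. If
$\Var_\mu(\varphi)\leq C\,\EE_\mu\abs{\nabla\varphi}^2$ for all $n$, all $\mu$
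satisfying \eqref{eq:slc} and all $\varphi$, then
$C\geq\frac14\exp\bigl((\sqrt\beta-1)^2/2\bigr)$.
\end{proposition}

\begin{proof}
Fix $1<a<\sqrt\beta$. For large $n$ let $\mu$ be the mixture, with equal weights,
of the two product measures whose coordinates all have mean $a/\sqrt n$ and
$-a/\sqrt n$, respectively. By \eqref{eq:mixture},
$\nabla^2\log f_\mu\preceq a^2(1-a^2/n)^{-2}I$, so \eqref{eq:slc} holds for large
$n$.

Let $S=\sum_ix_i$, and let $\varphi$ be $S/\sqrt n$ truncated to $[-1,1]$. Then
$\EE_\mu\varphi=0$ and
\[
\Var_\mu(\varphi)\geq\mu(\abs S\geq\sqrt n),\qquad
\EE_\mu\abs{\nabla\varphi}^2\leq4\mu(\abs S\leq\sqrt n+2).
\]
As $n\to\infty$, the variable $\abs S/\sqrt n$ converges in law to
$\abs{\Gamma+a}$, and
$\PP(\abs{\Gamma+a}\leq1)\leq\frac12e^{-(a-1)^2/2}$. Thus
$C\geq\frac14e^{(a-1)^2/2}$. Let $a\to\sqrt\beta$.
\end{proof}

The second example shows that in Corollary~\ref{cor:poincare} one cannot replace
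$\EE_\mu\abs{\nabla\varphi}^2$ by the Dirichlet form of the Glauber dynamics.

\begin{proposition}\label{prop:no-SI}
There is $c>0$ such that for all large $n$ some random vector $X$ in $\cube$,
whose law satisfies \eqref{eq:slc} with $\beta=0$, has
\[
\Var\Bigl(\sum_iX_i\Bigr)\geq c\sqrt n\sum_i\Var(X_i)
\geq c\sqrt n\sum_i\EE\Var\bigl(X_i\,\big|\,(X_j)_{j\neq i}\bigr).
\]
\end{proposition}

\begin{proof}
Let $T$ have density proportional to $e^{-nt}(1+t)^n$ on $(0,\infty)$. Given $T$,
let the $X_i$ be independent with $\PP(X_i=1\,|\,T)=T/(2+2T)$. For the law $\mu$
of $X$, the function $f_\mu(m)$ is a constant multiple of
\[
\int_0^\infty e^{-nt}\prod_{i=1}^n(1+t-m_i)\,dt .
\]
The integrand is log-concave in $(t,m)\in(0,\infty)\times(-1,1)^n$. By
Pr\'ekopa's theorem that marginals of log-concave functions are log-concave
\cite{prekopa}, \eqref{eq:slc} holds with $\beta=0$.

The density of $\sqrt nT$ at $s>0$ is proportional to
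$\exp\bigl(-s\sqrt n+n\log(1+s/\sqrt n)\bigr)$. This function tends to
$e^{-s^2/2}$ and is bounded by $\exp(-s^2/(2+2s))$. So $\sqrt nT$ converges to
$\abs\Gamma$ in law and with all moments. Since
$\EE(\sum_iX_i\,|\,T)=-n+nT/(1+T)$, for large $n$ we obtain
\[
\Var\Bigl(\sum_iX_i\Bigr)\geq\Var\Bigl(\frac{nT}{1+T}\Bigr)\geq c_1n,\qquad
\sum_i\Var(X_i)\leq2n\EE T\leq c_2\sqrt n,
\]
with universal constants $c_1,c_2>0$. This gives the first inequality. The second
holds because conditioning does not increase the expected variance.
\end{proof}

\end{document}
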